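\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\er}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ls}{\lesssim}
\newcommand{\pr}{\preccurlyeq}
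\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Trivial twisted sums of $c_0$ and $C(K)$]{Trivial twisted sums of $c_0$ and $C(K)$ spaces\\ below and at the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact spaces $K$ such that every twisted sum of $c_0$ and $C(K)$ is trivial. Under Martin's axiom, a compact space of weight less than $\con$ has this property if and only if it is separable. More generally, a Banach space of density less than $\con$ has only trivial twisted sums with $c_0$ if and only if it embeds into $\ell_\infty$.

We then show that it is consistent with Martin's axiom and $\con=\omega_2$ that a compact space of weight $\con$ has the same property. These results answer questions of Marciszewski and Plebanek, of Korpalski and Plebanek, and of Avil\'es, Marciszewski and Plebanek.
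\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space. A \emph{twisted sum} of $c_0$ and $X$ is an exact sequence
\[0\to c_0\to Z\to X\to 0\]
of Banach spaces. It is \emph{trivial} when the image of $c_0$ is complemented in $Z$, and $\Ext(X,c_0)=0$ means that all such sequences are trivial. Sobczyk's theorem gives this for separable $X$. Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY,CCY} asked whether $\Ext(C(K),c_0)=0$ forces the compact space $K$ to be metrizable.

The answer depends on set theory. Marciszewski and Plebanek \cite{MP} proved that $\MA(\kappa)$ implies $\Ext(C(K),c_0)=0$ for $K=2^\kappa$ and for separable scattered $K$ of height $3$ and weight $\kappa$. Correa and Tausk \cite{CT19} extended the latter result to all finite heights. These seem to be the strongest positive results so far. They rest on the local extension property of the algebra of clopen sets, which is verified for each class separately.

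In the opposite direction, Avil\'es, Marciszewski and Plebanek \cite{AMP} showed that under $\CH$ we have $\Ext(C(K),c_0)\neq0$ for all nonmetrizable $K$. They obtained the same conclusion in ZFC for many spaces of weight at least $\con$, including the scattered ones of finite height and those that map onto $[0,1]^\con$; see also \cite{Co,CT16}. Two problems were left open.

\begin{problem}[{\cite[Problem 10.5]{MP}}]\label{i:1}
Is it consistent that $\Ext(C(K),c_0)=0$ for all separable compact spaces $K$ of weight $\omega_1$?
\end{problem}

\begin{problem}[{\cite[Problem 1.2]{AMP}}]\label{i:2}
Is it consistent that $\Ext(C(K),c_0)=0$ for some compact space $K$ of weight at least $\con$?
\end{problem}

We answer both affirmatively. Our first theorem describes completely the situation below the continuum under Martin's axiom.

\begin{theorem}\label{i:A}
Assume $\MA(\kappa)$.
\begin{enumerate}[(a)]
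\item A Banach space $X$ of density at most $\kappa$ satisfies $\Ext(X,c_0)=0$ if and only if it is isomorphic to a subspace of $\ell_\infty$.
\item A compact space $K$ of weight at most $\kappa$ satisfies $\Ext(C(K),c_0)=0$ if and only if it is separable, or equivalently $ccc$.
\end{enumerate}
\end{theorem}

It is then natural to conjecture that, under $\MA$, $\Ext(C(K),c_0)=0$ holds exactly for the separable $K$ of weight less than $\con$. By \cite{AMP} this is true under $\CH$. Our second theorem shows that the conjecture is independent of ZFC${}+\MA$.

\begin{theorem}\label{i:B}
It is relatively consistent with ZFC that $\MA$ holds, $\con=\omega_2$, and $\Ext(C(K),c_0)=0$ for some separable zero-dimensional compact space $K$ of weight $\con$.
\end{theorem}

Theorem \ref{i:A} is proved in Section \ref{small}. As in \cite{MP}, we force a sequence of functionals by finite initial segments. The local extension property is replaced by an approximate amalgamation, which is available in every Banach space by a pressing down argument. That it is enough to control two conditions at a time is also the reason why $\MA(\omega_1)$ excludes triple gaps of size $\omega_1$, see Avil\'es and Todorcevic \cite{AT}.

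Sections \ref{model}--\ref{large} are devoted to Theorem \ref{i:B}. Section \ref{model} builds a ring of subsets of $\omega_2$, embeds it generically into $P(\omega)/\mathrm{fin}$, and forces $\MA$ while freezing certain gaps. The freezing follows Kunen (see \cite{Ba}) and Todorcevic \cite{To}. In Section \ref{appr} we approximate operators into $\ell_\infty/c_0$ first by Borel maps and then by linear ones. This strategy comes from the work of Shelah \cite{Sh}, Veli\v{c}kovi\'c \cite{Ve} and Farah \cite{Fa00} on quotient Boolean algebras. The linearization uses a theorem of Kalton and Roberts \cite{KR}, in a form given in the Appendix. Section \ref{large} completes the proof, and Section \ref{op} lists open problems.

\section{Preliminaries}\label{prel}

Banach spaces are real and operators are bounded. We write $[a]$ for the class of $a\in\ell_\infty$ in $\ell_\infty/c_0$. A \emph{lifting} of an operator $T:X\to\ell_\infty/c_0$ is an operator $\widetilde T:X\to\ell_\infty$ with $[\widetilde Tx]=Tx$ for all $x$. The following is well known, see \cite[Theorem 3.1]{AMP}.

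\begin{lemma}\label{p:lift}
$\Ext(X,c_0)=0$ if and only if every operator $X\to\ell_\infty/c_0$ has a lifting.
\end{lemma}

For sequences $a,b$, we write $a=^*b$ if $a_i=b_i$ for almost all $i$, that is, for all but finitely many. We write $a\ls b$ if $\limsup_i(a_i-b_i)\le0$. Operations on sequences are coordinatewise.

For forcing we follow \cite{Ku}, so stronger conditions are smaller. A poset is \emph{Knaster} if each uncountable subset contains an uncountable set of pairwise compatible conditions. A $ccc$ poset remains $ccc$ after Knaster forcing.

We need a standard poset for embeddings into $P(\omega)/\mathrm{fin}$, cf.\ \cite{vDP,Fa96}. Let $\cS$ be a family of subsets of a nonempty set $\Gamma$. A condition $p\in\bH(\cS)$ consists of $n_p\in\omega$, a finite $\cF_p\sub\cS$, and sequences $u^p_x\in2^{n_p}$ for $x\in\cF_p$. We put $q\le p$ if $n_q\ge n_p$, $\cF_q\supseteq\cF_p$, $u^q_x\supseteq u^p_x$ for $x\in\cF_p$, and each $i\in[n_p,n_q)$ has a \emph{witness} $\gamma\in\Gamma$ such that
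\[u^q_x(i)=1_x(\gamma)\quad\text{for all }x\in\cF_p.\]
Conditions of the same length that agree on the common part of their domains are compatible. So $\bH(\cS)$ is Knaster by the $\Delta$-system lemma. If $\cS'\sub\cS$ and $q\le p|\cS'$ in $\bH(\cS')$, then the witnesses define a condition $r\le p$ with $r|\cS'=q$. Hence $\bH(\cS')$ is a complete suborder of $\bH(\cS)$.

A filter meeting $|\cS|+\omega$ obvious dense sets defines sets $e(x)\sub\omega$ by $1_{e(x)}=\bigcup_pu^p_x$, and they have the following property.
\begin{enumerate}
\item[(E)] For every finite $\cF\sub\cS$, the patterns $(1_{e(x)}(i))_{x\in\cF}$ that occur for infinitely many $i$ are exactly the patterns $(1_x(\gamma))_{x\in\cF}$, $\gamma\in\Gamma$.
\end{enumerate}

A \emph{box} is a countable product of nonempty finite sets. A \emph{projection} is a map between boxes that acts by a surjection on each coordinate. A point of a box is \emph{generic} over an inner model $\sL$ if it lies in all comeager Borel sets coded in $\sL$. Category quantifiers over Borel sets are absolute and produce Borel sets. We shall use the following standard facts about category and Cohen forcing, see \cite{Ke,Ku}; boxes and projections are assumed to be coded in $\sL$.
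\begin{enumerate}
\item[(G1)] If a Borel set coded in $\sL$ contains a generic point, then it is comeager in a basic neighborhood of that point. A Borel set invariant under finite changes is meager or comeager.
\item[(G2)] Let $\pi:Z\to Z'$ be a projection. A Borel subset of $Z'$ is comeager if and only if its preimage is. A Borel subset of $Z$ is comeager if and only if it is comeager in comeager many fibers. If $y$ is generic over $\sL$, then so is $\pi y$, and $y$ is generic in its fiber over $\sL[\pi y]$.
\end{enumerate}

\section{Spaces of small density}\label{small}

\begin{theorem}\label{s:1}
Assume $\MA(\kappa)$. Let $X$ be a Banach space of density at most $\kappa$ whose dual ball is $weak^*$ separable. Then every operator $T:X\to\ell_\infty/c_0$ has a lifting of norm at most $3\|T\|$.
\end{theorem}

\begin{proof}
Let $\|T\|=1$. Choose linear, possibly discontinuous, functionals $\vf_i$ on $X$ with $Tx=[(\vf_i(x))_i]$. For every finite-dimensional $E\sub X$ we have
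\begin{equation}\label{s:e1}
\limsup_i\|\vf_i|E\|\le1.
\end{equation}
Fix a countable $weak^*$ dense set $D\sub3B_{X^*}$.

Let $\bP$ consist of the tuples $p=(n,(\psi_i)_{i<n},F,\eta)$, where $\psi_i\in D$, $F\sub B_X$ is finite, $\eta\in(0,1]$ is rational, and
\begin{equation}\label{s:e2}
\Big|\vf_i\Big(\sum_{x\in F}a_xx\Big)\Big|\le3\Big\|\sum_{x\in F}a_xx\Big\|+\eta\sum_{x\in F}|a_x|\quad\text{for all }i\ge n,\ a\in\er^F.
\end{equation}
Put $q\le p$ if $n_q\ge n_p$, the sequence $\psi^q$ extends $\psi^p$, $F_q\supseteq F_p$, $\eta_q\le\eta_p$, and
\[|\psi^q_i(x)-\vf_i(x)|<2\eta_p\quad\text{for }x\in F_p,\ n_p\le i<n_q.\]

The right side of \eqref{s:e2} is the support function of the compact convex set $\{(x^*(x))_{x\in F}:\|x^*\|\le3\}+[-\eta,\eta]^F$. Therefore $(\vf_i(x))_{x\in F}$ lies in this set for $i\ge n$, and some $\psi_i\in D$ is within less than $2\eta$ of $\vf_i$ on $F$. So every condition has extensions of any greater length with the same $F$ and $\eta$. By \eqref{s:e1}, the sets
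\[\{p: x\in F_p,\ n_p\ge k,\ \eta_p\le1/k\},\qquad x\in B_X,\ k\ge1,\]
are dense.
\medskip

\noindent{\sc Claim.} $\bP$ is Knaster.
\medskip

Take conditions $p_\alpha$, $\alpha<\omega_1$, with finite sets $F_\alpha$. We may assume that they share $\eta$. Let $\eps=\eta/7$ and $Y_\alpha=\spn\bigcup_{\xi<\alpha}F_\xi$. The absolutely convex hull of $F_\alpha$ is compact, so there is a finite $R_\alpha\sub\bigcup_{\xi<\alpha}F_\xi$ such that
\[\dist(u,\spn R_\alpha)<\dist(u,Y_\alpha)+\eps\]
for all $u$ in that hull. By the pressing down lemma, $R_\alpha$ equals a fixed $R$ for uncountably many $\alpha$. Using \eqref{s:e1}, lengthen each of these $p_\alpha$ so that
\[\|\vf_i|\spn(F_\alpha\cup R)\|\le1+\eps\quad\text{for }i\ge n_{p_\alpha}.\]
Uncountably many of the lengthened conditions have the same $n$ and the same $(\psi_i)_{i<n}$. Let $\alpha<\beta$ be two of their indices. It suffices to check \eqref{s:e2} for $F=F_\alpha\cup F_\beta$.

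Let $w=\sum_{x\in F}a_xx$ with $\sum|a_x|=1$. Then $w=u+v$, where $u$ is in the absolutely convex hull of $F_\beta$ and $v\in\spn F_\alpha\sub Y_\beta$. Since $\dist(u,Y_\beta)\le\|w\|$, there is $z\in\spn R$ with $\|u-z\|<\|w\|+\eps$. Hence $\|v+z\|<2\|w\|+\eps$, and for $i\ge n$
\[|\vf_i(w)|\le|\vf_i(u-z)|+|\vf_i(v+z)|\le(1+\eps)(3\|w\|+2\eps)\le3\|w\|+\eta.\]
This proves the Claim.
\medskip

Take a filter meeting the dense sets above for all $k$ and all $x$ in a dense subset of $B_X$ of size at most $\kappa$. It yields a sequence $(\psi_i)$ in $3B_{X^*}$ with $\psi_i(x)-\vf_i(x)\to0$ for those $x$. By continuity, $x\mapsto(\psi_i(x))_i$ lifts $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i:A}]
Subspaces of $\ell_\infty$ have $weak^*$ separable dual balls. So the ``if'' part of (a) follows from Theorem \ref{s:1} and Lemma \ref{p:lift}.

For the converse we argue as in \cite[Corollary 4.1]{AMP}. The space $X$ embeds into $C(\Gamma)$ for a zero-dimensional compact $\Gamma$ of weight at most $\kappa$. Apply $\MA(\kappa)$ to $\bH(\cS)$, where $\cS$ is the algebra of clopen subsets of $\Gamma$. By (E), $C(\Gamma)$ embeds isometrically into $\ell_\infty/c_0$. A lifting of the resulting embedding of $X$ is an isomorphic embedding into $\ell_\infty$.

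If $K$ is separable, then $C(K)$ embeds into $\ell_\infty$. If $C(K)$ embeds into $\ell_\infty$, then countably many measures separate its elements, so $K$ is $ccc$. Finally, under $\MA(\kappa)$ every $ccc$ compact space of weight at most $\kappa$ is separable \cite{HJ}. This gives (b).
\end{proof}

\begin{corollary}\label{s:2}
Assume $\MA(\kappa)$. Let $K$ be a separable compact space of weight at most $\kappa$, and let $L=K\cup\omega$ be a compact space obtained by adding countably many isolated points. Then there is an extension operator $C(K)\to C(L)$ of norm at most $3$.
\end{corollary}

\begin{proof}
Put $Tf=[\widehat f|\omega]$, where $\widehat f\in C(L)$ is any extension of $f$. This is an operator of norm at most $1$, and its liftings correspond to extension operators.
\end{proof}

Corollary \ref{s:2} shows that the ZFC examples requested in \cite[Problems 5.4 and 7.8]{MP} do not exist. It also answers the question on separable compact lines of weight $\omega_1$ raised by Korpalski and Plebanek in the introduction of \cite{KP}. They proved that every nonmetrizable separable compact line has an extension $L$ as above with no extension operator of norm less than $3$ \cite[Section 5]{KP}. Thus the constant $3$ is optimal in Theorem \ref{s:1} and in Corollary \ref{s:2}.

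\section{A ring of sets and a model}\label{model}

We start from $V=L$. Let $S=\{\delta<\omega_2:\mathrm{cf}(\delta)=\omega_1\}$. We use $\CH$, $2^{\omega_1}=\omega_2$, and $\diamondsuit^*(\omega_2)$, which implies $\diamondsuit(S)$; see \cite{De}. Write $H(\omega_2)$ as a continuous increasing union of sets $U_\alpha$ of size $\omega_1$. By $\diamondsuit^*(\omega_2)$ there are families $\mathcal A_\delta$ of size at most $\omega_1$ such that, for each $A\sub H(\omega_2)$, we have $A\cap U_\delta\in\mathcal A_\delta$ for club many $\delta$.

We define an increasing sequence of algebras $\cR_\alpha\sub P(\alpha)$, $\alpha<\omega_2$, each of size at most $\omega_1$, such that $x\cap\alpha\in\cR_\alpha$ whenever $x\in\cR_\gamma$ and $\alpha<\gamma$. Put $\cR_{<\gamma}=\bigcup_{\alpha<\gamma}\cR_\alpha$.

A \emph{node} of height $\alpha$ is a function $x:\alpha\to\{-1,1\}$ with $x^{-1}(1)\in\cR_\alpha$. Let $\bT$ be the tree of pairs $t=(z,x)$ of nodes of equal height, ordered by extension. Let $\bT_{<\gamma}$ be its part below height $\gamma$.

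If $\gamma\notin S$, let
\[\cR_\gamma=\{x\sub\gamma: x\cap\alpha\in\cR_\alpha\text{ for all }\alpha<\gamma\}.\]
By $\CH$ this algebra has size at most $\omega_1$. This clause makes $\bT$ closed under unions of countable chains.

Let $\delta\in S$. At most $\omega_1$ of the sets $\{t:(\gamma,t)\in A\}$, with $A\in\mathcal A_\delta$ and $\gamma<\delta$, are dense subsets of $\bT_{<\delta}$. Choose an $\omega_1$-chain in $\bT_{<\delta}$ that meets all of them and has heights cofinal in $\delta$. Denote its union by $b_\delta=(z_\delta,w_\delta)$. We also arrange that $w_\delta$ takes both values cofinally often. Let $\cR_\delta$ be the ring generated by
\[\cS_\delta=\cR_{<\delta}\cup\{w_\delta^{-1}(1),\,w_\delta^{-1}(-1)\}.\]
Thus $w_\delta$ becomes a node, whereas $z_\delta$ need not be one. Finally, let $\cR=\cR_{<\omega_2}$. It contains all finite subsets of $\omega_2$ and all ordinals below $\omega_2$. The notation $t\subset b_\delta$ or $x\subset w_\delta$ will refer to proper initial segments.

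\begin{lemma}\label{m:1}
In any $ccc$ extension of $V$, let $(D_\gamma)_{\gamma<\omega_2}$ be dense open subsets of $\bT$. Then for club many $\delta\in S$ and all $\gamma<\delta$, some $t\subset b_\delta$ lies in $D_\gamma$.
\end{lemma}

\begin{proof}
Suppose first that the sequence is in $V$, and let $A=\{(\gamma,t):t\in D_\gamma\}$. For club many $\delta$ we have $A\cap U_\delta\in\mathcal A_\delta$, and the sections of this set at $\gamma<\delta$ are dense subsets of $\bT_{<\delta}$. The choice of $b_\delta$ gives the assertion.

In general, let $\dot D$ be a name for a dense open set. Starting from any $t$, choose increasing $t_\xi$ and pairwise incompatible $p_\xi$ with $p_\xi\Vdash t_\xi\in\dot D$, until the antichain is maximal. This takes countably many steps, and $\bigcup_\xi t_\xi$ is forced to be in $\dot D$. So $\{t:\ \Vdash t\in\dot D\}$ is a dense set in $V$, and the first case applies.
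\end{proof}

Let $G$ be generic for $\bH(\cR)$, with $\Gamma=\omega_2$, and let $e$ be the map from (E). Put $G_\cS=G\cap\bH(\cS)$. A condition $p$ lies in $G$ exactly when its sequences are initial segments of the corresponding $1_{e(x)}$ and every $i\ge n_p$ has a witness for $(1_{e(x)}(i))_{x\in\cF_p}$. Changing finitely many of the sets $e(x)$ at finitely many places yields another generic filter, since flipping those bits is an automorphism of a dense part of $\bH(\cR)$.

\begin{lemma}\label{m:2}
For $\delta\in S$, the quotient $\{p\in\bH(\cR):p|\cS_\delta\in G_{\cS_\delta}\}$ is Knaster in every $ccc$ extension of $V[G_{\cS_\delta}]$.
\end{lemma}

\begin{proof}
For $x\in\cR$ fix a finite $\mathcal B(x)\sub\cS_\delta$ that generates a ring containing $x\cap\delta$, with $\mathcal B(x)=\{x\}$ for $x\in\cS_\delta$. The conditions $p$ such that $\mathcal B(x)\sub\cF_p$ for all $x\in\cF_p$ are dense in the quotient. By the $\Delta$-system lemma, it suffices to amalgamate two such conditions $p,p'$ that have the same length $n$ and agree on $\cF_p\cap\cF_{p'}$.

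Take $q\in G_{\cS_\delta}$ below $p|\cS_\delta$ and $p'|\cS_\delta$. For $i\in[n,n_q)$ let $\gamma_i,\gamma_i'$ be the respective witnesses. A witness that is at least $\delta$ can be replaced by an ordinal outside all members of $\cF_p\cup\cF_{p'}$. Then, for $x\in\cF_p\cap\cF_{p'}$,
\[1_x(\gamma_i)=1_{x\cap\delta}(\gamma_i)=1_{x\cap\delta}(\gamma_i')=1_x(\gamma_i'),\]
because $\gamma_i$ and $\gamma_i'$ belong to the same members of $\mathcal B(x)$. So the witnesses define a common extension of $p$ and $p'$ whose restriction to $\cS_\delta$ is $q$.
\end{proof}

A \emph{constraint} is a pair $(l,u)$ of rational sequences with $l\le u$. Constraints $(l,u)$ and $(l',u')$ \emph{conflict} if $l_i>u_i'$ or $l_i'>u_i$ for some $i$. This relation is open in the product of the discrete topologies. We need a lemma of Todorcevic \cite[Theorem 4.4 and Section 8]{To}.

\begin{lemma}[$\CH$]\label{m:3}
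Let $\cX$ be a separable metric space with an open symmetric irreflexive relation. If $\cX$ is not a countable union of sets containing no related pairs, then for some uncountable $\mathcal Y\sub\cX$ the poset of finite pairwise related subsets of $\mathcal Y$ is $ccc$.
\end{lemma}

Below a suitable condition, this poset adds an uncountable pairwise related set.

In $V[G]$ we have $\con=2^{\omega_1}=\omega_2$. Also $\diamondsuit(S)$ holds there, since it is preserved by $ccc$ forcing of size $\omega_2$. Define in $V[G]$ a finite support iteration $(\bP_\gamma)_{\gamma\le\omega_2}$ of $ccc$ posets on $\omega_1$, whose conditions are finite partial functions from $\omega_2$ to $\omega_1$. At stages outside $S$ use the usual bookkeeping for $\MA(\omega_1)$.

At a stage $\delta\in S$, read the $\diamondsuit(S)$-sequence as a $\bP_\delta$-name for a partial function $\Phi_\delta$ from $\bT_{<\delta}$ to constraints. If some $ccc$ poset of size $\omega_1$ adds an uncountable pairwise conflicting subset of $\{\Phi_\delta(t):t\subset b_\delta\}$, force with one such poset. Otherwise force trivially.

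Let $G'$ be generic for the iteration, and put $W=V[G][G']$. Then $W$ satisfies $\MA$ and $\con=\omega_2$.

The order of $\bP_{\omega_2}$, and any name for a partial function $\Phi$ from $\bT$ to constraints, can be coded by subsets of $H(\omega_2)^V$. Closing off under countable antichains gives the following for club many $\delta\in S$.
\begin{itemize}
\item We have $\bP_\delta\in V[G_{\cR_{<\delta}}]$, so we may put $V_\delta=V[G_{\cR_{<\delta}}][G'\cap\bP_\delta]$.
\item The restriction $\Phi|\bT_{<\delta}$ belongs to $V_\delta$.
\item Each real of $V_\delta$ is added by $\bH(\cR_{<\alpha})*\bP_\alpha$ for some $\alpha<\delta$, and each of these posets adds only $\omega_1$ reals.
\end{itemize}
Moreover, $\Phi_\delta=\Phi|\bT_{<\delta}$ for stationarily many $\delta\in S$, and every real of $W$ lies in some $V_\delta$. By the product lemma, whenever $\cR_{<\delta}\sub\cS\sub\cR$ and $\cS\in V$, the filter $G$ is generic over $V[G_\cS][G'\cap\bP_\delta]$ for the quotient of $\bH(\cR)$ by $G_\cS$.

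From now on we work in $W$. A function $f$ on $\omega_2$ is \emph{simple} if it has finitely many values, which are reals or tuples of reals, and $f^{-1}(\lambda)\in\cR$ for $\lambda\neq0$. Nodes are extended by zero and regarded as simple functions. Define a sequence $e(f)$ by putting $e(f)(i)=\lambda$ if $\lambda$ is the unique nonzero value with $i\in e(f^{-1}(\lambda))$, and $e(f)(i)=0$ if there is no such unique value. By (E), the map $e$ commutes modulo $=^*$ with forming tuples and with coordinatewise operations that fix $0$. The values that $e(f)$ takes infinitely often are exactly the values of $f$. Put
\[\Omega=\{-1,0,1\}^\omega,\qquad\sL(r,\alpha)=L[r,e|\cR_\alpha].\]

\begin{proposition}\label{m:4}
For every real $r$ there is $\beta(r)<\omega_2$ with the following property. Let $\alpha\ge\beta(r)$, let $f$ be simple, and let $\Lambda$ be the set of its values on $[\alpha,\omega_2)$. If $y=^*e(f)$ has values in $\Lambda$ outside $e(\alpha)$, then $y|(\omega\sm e(\alpha))$ is generic in $\Lambda^{\omega\sm e(\alpha)}$ over $\sL(r,\alpha)$.
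\end{proposition}

\begin{proof}
Let $\beta(r)$ be any $\delta$ with $r\in V_\delta$. Work over $V[G_{\cR_\alpha}][G'\cap\bP_\delta]$, which contains $\sL(r,\alpha)$. Let $p$ be a condition of the quotient such that $\cF_p$ contains $\alpha$ and all $f^{-1}(\lambda)$, $\lambda\ne0$. Extend $p|\cR_\alpha$ to an arbitrarily long $q\in G_{\cR_\alpha}$.

If $i\in[n_p,n_q)\sm e(\alpha)$, then $q$ has value $0$ at $i$ on all members of $\cF_p\cap\cR_\alpha$. So every $\gamma\ge\alpha$ is a witness for $i$. We can therefore extend $p$ within the quotient so that $e(f)$ takes any prescribed values from $\Lambda$ at these $i$. By density, every finite modification as in the statement meets each dense open set of that model.
\end{proof}

\begin{definition}\label{m:5}
A pair $(\delta,\cM)$ is \emph{good} if $\cM$ is an elementary submodel of $H(\omega_4)$ containing $\cR$, $e$ and the function $\beta(\cdot)$, if $\cM\cap\omega_2=\delta\in S$, and if every dense open subset of $\bT$ that belongs to $\cM$ contains some $t\subset b_\delta$.
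\end{definition}

Note that all nodes of height less than $\delta$ then belong to $\cM$.

\begin{proposition}\label{m:6}
Let $\eps>0$, let $E\sub\omega_2$ be unbounded, and let $l(t),u(t)\in\er^\omega$ be given for all $t\in\bT$ with height in $E$. There is a good pair $(\delta,\cM)$, with $\cM$ containing these data and any prescribed element of $H(\omega_4)$, for which the following holds.

Suppose that some $c\in\er^\omega$ satisfies $l(t)\ls c\ls u(t)$ for all $t\subset b_\delta$ with height in $E$. Then there is a Borel map $F:\Omega\to\er^\omega$ in $\cM$ such that, for every $y\in\Omega$ with $y=^*e(w_\delta)$,
\[l(t)-\eps\ls F(y)\ls u(t)+\eps\quad\text{for cofinally many }t\subset b_\delta.\]
\end{proposition}

\begin{proof}
Choose rational sequences $l',u'$ with
\[l(t)-\eps\le l'\le l(t)-\eps/2,\qquad u(t)+\eps/2\le u'\le u(t)+\eps.\]
If $l'_i\le u'_i$ for almost all $i$, let $\Phi(t)$ be a constraint obtained by finitely many changes. Otherwise leave $\Phi(t)$ undefined.

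Take a continuous chain of elementary submodels $\cM_\alpha$, $\alpha<\omega_2$, of size $\omega_1$ that contain all the data. By Lemma \ref{m:1} and the facts listed above, there is $\delta\in S$ such that $(\delta,\cM_\delta)$ is good, the reals of $V_\delta$ belong to $\cM_\delta$, and $\Phi_\delta=\Phi|\bT_{<\delta}\in V_\delta$.

Suppose that $c$ exists. Then $\Phi(t)$ is defined for all $t\subset b_\delta$ with height in $E$. Let $\cX$ be the set of these constraints. For each $(l',u')\in\cX$ there is $n$ with $l_i'\le c_i\le u_i'$ for $i\ge n$. Two constraints with the same $n$ and the same restrictions to $n$ do not conflict. Hence $\cX$ has no uncountable pairwise conflicting subset in $W$.

The model $V_\delta^+=V[G_{\cS_\delta}][G'\cap\bP_\delta]$ is a $ccc$ extension of $V$ by a poset of size $\omega_1$, so it satisfies $\CH$. In this model, $\cX$ is a countable union of conflict-free sets. Indeed, otherwise the poset from Lemma \ref{m:3} would remain $ccc$ in $V[G][G'\cap\bP_\delta]$ by Lemma \ref{m:2}, and stage $\delta$ would have added an uncountable pairwise conflicting subset of $\cX$.

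One of the conflict-free sets contains $\Phi(t)$ for cofinally many $t\subset b_\delta$. Let $c'\in V_\delta^+$ be the coordinatewise supremum of its lower sequences. Then $c'$ lies between the two sequences of $\Phi(t)$ for cofinally many $t\subset b_\delta$.

Now $V_\delta^+$ is a $ccc$ extension of $V_\delta$, and its generic filter is determined by the pair
\[a=\big(e(w_\delta^{-1}(1)),\,e(w_\delta^{-1}(-1))\big).\]
Fix a name for $c'$ and a condition $p$ in that filter forcing the last sentence of the previous paragraph. Membership of a given condition in the filter is a Borel property of $a$. So, by $ccc$, the value of the name is a Borel function of $a$ coded in $V_\delta$.

Given $y\in\Omega$, list the finite modifications of $(y^{-1}(1),y^{-1}(-1))$ in a Borel way. Let $F(y)$ be the value of the name at the first modification whose filter contains $p$, and put $F(y)=0$ if this is undefined. If $y=^*e(w_\delta)$, such a modification exists. It is a finite modification of $a$, hence generic over $V_\delta$. Therefore $F(y)$ has the property forced by $p$. Finally, $F$ is coded in $V_\delta$, so $F\in\cM_\delta$.
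\end{proof}

\section{Approximating operators}\label{appr}

Let $X_0$ be the space of real simple functions, and let $X$ be its closure in $\ell_\infty(\omega_2)$. Write $P_\beta$ for multiplication by $1_\beta$, and $Q_\beta=I-P_\beta$.

Fix a rational $\eps\in(0,1)$. The letter $C$ denotes absolute positive constants, which depend neither on $\eps$ nor on the operators and nodes involved. We write
\[a\pr b\quad\text{if}\quad a\ls C(b+\eps).\]
The right sides will always satisfy $0\ls b$, so these relations can be added and composed.

Given $T:X\to\ell_\infty/c_0$ with $\|T\|\le1$, choose a linear map $\vf:X_0\to\ell_\infty$ with $[\vf(f)]=Tf$, and put $d(z)=1-\vf(z)$. Thus $d_i(z)$ is small when $z$ almost norms $T$ at $i$. If $z,f\in X_0$ have norm at most $1$ and disjoint supports, then $\|z\pm f\|\le1$, and so
\begin{equation}\label{a:e1}
|\vf(f)|\ls d(z),\qquad d(z+f)\ls2d(z).
\end{equation}
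In particular, $d(z')\ls2d(z)$ when a node $z'$ extends $z$.

We shall repeatedly pass from $T$ to $TQ_\beta$, whose associated maps are $\vf'=\vf Q_\beta$ and $d'=1-\vf'$. If $z_0$ is a node of height $\beta$ and $z$ is a node of greater height, then $\widehat z=z_0+Q_\beta z$ is a node extending $z_0$, and
\begin{equation}\label{a:e2}
d(\widehat z)\ls2d'(z).
\end{equation}
For nodes of height at most $\beta$ we have $d'(z)=1$, and the estimates below are trivial.

A simple function $x'$ with values in $\{-1,0,1\}$ is an \emph{$\alpha$-full extension} of a node $x$ if $x'|\alpha$ is a node extending $x$ and $x'$ takes both values $\pm1$ on $[\alpha,\omega_2)$. It is then also a $\gamma$-full extension for all $\gamma$ between the height of $x$ and $\alpha$.

\begin{definition}\label{a:1}
The operator $T$ has property
\begin{enumerate}
\item[(B)] if there are a Borel map $F:\Omega\to[-1,1]^\omega$ and a function $\alpha\mapsto\alpha^+>\alpha$ on $\omega_2$ such that
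\[|F(y)-\vf(x)|\pr d(z)\]
whenever $z,x$ are nodes of height $\alpha$, $x'$ is an $\alpha^+$-full extension of $x$, and $y\in\Omega$ satisfies $y=^*e(x')$;
\item[(L)] if there are finitely supported $\psi_i\in B_{\ell_1}$ such that $\psi(y)=(\psi_i(y))_i$ satisfies
\[|\psi(y)-\vf(f)|\pr d(z)\]
for all nodes $z$, all simple $f$ with values in $\{-1,0,1\}$, and all $y\in\Omega$ with $y=^*e(f)$;
\item[(L$_0$)] if it has (L) with $\psi_i\to0$ coordinatewise.
\end{enumerate}
\end{definition}

Our goal is to show that some $TQ_\beta$ has (L$_0$). In this section $w$ stands for $w_\delta$, and the models $\cM$ contain all objects fixed before they are chosen. The first lemma transfers information from $b_\delta$ to a whole cone of $\bT$.

\begin{lemma}\label{a:2}
Let $(\delta,\cM)$ be good.
\begin{enumerate}[(a)]
\item If a set $\mathcal P\in\cM$ contains all $t\subset b_\delta$, then it contains all extensions of some $t_0\subset b_\delta$.
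\item Let $(\Pi_t)_{t\in\bT}\in\cM$ be Borel subsets of $\Omega$ invariant under finite changes, with $e(w)\in\Pi_t$ for all $t\subset b_\delta$. Then there are $t_0\subset b_\delta$ and a function $\alpha\mapsto\alpha^+>\alpha$ in $\cM$ such that $e(x')\in\Pi_t$ whenever $t=(z,x)\supseteq t_0$ has height $\alpha$ and $x'$ is an $\alpha^+$-full extension of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider those $t$ that either have an initial segment outside $\mathcal P$ or have all extensions in $\mathcal P$. They form a dense open set in $\cM$.

For (b), choose codes $r_t$ for $\Pi_t$, and let $\alpha^+>\alpha$ exceed $\beta(r_t)$ for all $t$ of height $\alpha$. Let $t$ have height $\alpha$, and let $x_1$ be a node of height $\alpha_1\ge\alpha^+$. In the box of sequences equal to $e(x_1)$ on $e(\alpha_1)$, the set $\Pi_t$ is meager or comeager. By Proposition \ref{m:4}, either all $\alpha_1$-full extensions $x'$ of $x_1$ satisfy $e(x')\in\Pi_t$, or none do.

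Let $\mathcal P$ consist of those $(z_1,x_1)$ for which the first alternative holds for all initial segments $t$ with $\alpha^+\le\alpha_1$. Since $w$ is an $\alpha_1$-full extension of $w|\alpha_1$ for $\alpha_1<\delta$, the set $\mathcal P$ contains all initial segments of $b_\delta$. Take $t_0$ from (a). Given $t$ and $x'$ as in the statement, extend $t$ to a pair whose second node is $x'|\alpha^+$. This pair is in $\mathcal P$, so $e(x')\in\Pi_t$.
\end{proof}

\begin{lemma}\label{a:3}
For every $T$ with $\|T\|\le1$, some $TQ_\beta$ has property {\rm(B)}.
\end{lemma}

\begin{proof}
Apply Proposition \ref{m:6} to
\[l(t)=\vf(x)-d(z),\qquad u(t)=\vf(x)+d(z),\qquad t=(z,x).\]
By \eqref{a:e1}, $c=\vf(w)$ satisfies its hypothesis, and we obtain a Borel map $F_0\in\cM$.

Let $t=(z,x)\subset b_\delta$ and $y=^*e(w)$. Some longer $(z_1,x_1)\subset b_\delta$ satisfies $|F_0(y)-\vf(x_1)|\ls d(z_1)+\eps$. By \eqref{a:e1} it follows that $e(w)$ belongs to
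\[\Pi_t=\{y:\ |F_0(y')-\vf(x)|\ls3d(z)+\eps\text{ for all }y'=^*y\}.\]
Lemma \ref{a:2}(b) gives a function $\alpha\mapsto\alpha^+$ and a pair $(z_0,x_0)$, of height $\beta$ say.

Let $\widehat y$ equal $e(x_0)$ on $e(\beta)$ and $y$ elsewhere. If $y=^*e(x')$, then $\widehat y=^*e(x_0+Q_\beta x')$. By \eqref{a:e2}, the map $F(y)=F_0(\widehat y)-\vf(x_0)$, truncated to $[-1,1]$, witnesses (B) for $TQ_\beta$.
\end{proof}

Property (B) is informative only at coordinates where $d(z)$ is small, and we do not yet know that these form a large set in any sense. The next lemma will let us describe them using only finitely many of the generic sequences $e(f)$.

\begin{lemma}\label{a:4}
Let $E\sub\omega_2$ be unbounded. Suppose that each node $x$ with height in $E$ is assigned $m(x)\in[-1,1]^\omega$ such that
\begin{equation}\label{a:e3}
d(x)\pr1-m(x)+d(z)\quad\text{for all nodes }z\supseteq x.
\end{equation}
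Then there are a good pair $(\delta,\cM)$ and a Borel map $F':\Omega\to[0,2]^\omega$ in $\cM$ such that
\begin{enumerate}[(i)]
\item $F'(y)\pr d(x)$ for all $x\subset w$ and all $y=^*e(w)$;
\item $d(w)\pr1-m(x)+F'(e(w))$ for cofinally many $x\subset w$ with height in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the constant in \eqref{a:e3}. For $t$ with second node $x$, put
\[l(t)=d(x)/C-(1-m(x))-\eps,\qquad u(t)=2d(x).\]
Apply Proposition \ref{m:6} with $c=d(w)$, and truncate the resulting map to $[0,2]$. The upper bounds hold cofinally often and give (i), since $d(x_1)\ls2d(x)$ for $x_1\supseteq x$. The lower bounds give (ii), since $d(w)\ls2d(x)$.
\end{proof}

\begin{lemma}\label{a:5}
If $T$ has property {\rm(B)}, then some $TQ_\beta$ has property {\rm(L)}.
\end{lemma}

\begin{proof}
We may assume that $\alpha\mapsto\alpha^+$ is strictly increasing. We may also assume that, for each node $z$ of height $\alpha$, we have $\alpha^+\ge\beta(r_z)$ for a real $r_z$ coding $F$ and $\vf(z)$.
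\medskip

\noindent{\sc Step 1.} \emph{Locating the almost normed coordinates.}

Let $x$ be a node of height $\alpha^+$ and put $z=x|\alpha$. Let $y=e(x')$ for an $\alpha^+$-full extension $x'$ of $x$. Property (B) for the pair $(z,z)$ gives $1-F(y)\pr d(z)$. By Proposition \ref{m:4} and (G1), there is $k$ such that, for almost all $i$,
\[1-F_i\le C(d_i(z)+\eps)\]
on a comeager subset of the box $Z_x$ of sequences equal to $y$ on $e(\alpha^+)\cup k$. Let $m_i(x)$ be the largest number such that $F_i\ge m_i(x)$ on a comeager subset of $Z_x$. Since $e(\alpha^+)$ differs finitely from $\supp e(x)$, we have
\[m(x)\in L[F,e(x)],\qquad1-m(x)\pr d(x|\alpha).\]

We check \eqref{a:e3}. Let $z'\supseteq x$ be a node of height $\alpha'$. The functions $x_\pm=x\pm(1_{\alpha'}-1_{\alpha^+})$ are nodes. Choose $(\alpha')^+$-full extensions $x_\pm'$ of them, and $y_\pm\in Z_x$ with $y_\pm=^*e(x'_\pm)$. By Proposition \ref{m:4} these points are generic in $Z_x$ over $\sL(r_z,\alpha^+)$, so $F(y_\pm)\ge m(x)$. Property (B) for $(z',x_\pm)$ gives $m(x)-\vf(x_\pm)\pr d(z')$. Averaging over the two signs yields \eqref{a:e3}.

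Apply Lemma \ref{a:4} with $E=\{\alpha^+:\alpha<\omega_2\}$ to get $\delta$, $\cM$ and $F'$. Let $r\in\cM$ code $F$ and $F'$, and put
\[\gamma=\beta(r)<\delta,\qquad N=\omega\sm e(\gamma),\qquad\sL_0=\sL(r,\gamma).\]
Take $x\subset w$ of height $\alpha^+$ that satisfies \ref{a:4}(ii), with $\alpha$ so large that $w$ takes each of its values infinitely often on $[\gamma,\alpha)$. The nonnegative sequence $g=1-m(x)+F'(e(w))$ satisfies
\begin{equation}\label{a:e4}
d(w)\pr g\pr d(w|\alpha),\qquad g\in\sL_1:=\sL_0[e(x),e(w)].
\end{equation}

\noindent{\sc Step 2.} \emph{Countably many candidates.}

For $s\in\{-1,0,1\}^k$ let $N_s=N\sm k$. For $y\in\{-1,0,1\}^{N_s}$, let $F^s(y)$ be the value of $F$ at the sequence equal to $s$ on $k$, to $1$ on $e(\gamma)\sm k$, and to $y$ on $N_s$. For $B\sub N_s$, let $Y_B$ be the box of those $y\in\{-1,0,1\}^{N_s}$ that have no zeros on $B$.

Consider affine functions $a(y)=a_*+\sum_ja_jy(j)$ with finitely many nonzero coefficients, all rational, and with $\|a\|=|a_*|+\sum|a_j|\le1$. Let $\err^s_i(a)$ be the infimum of all $\rho$ such that $|F_i^s-a|\le\rho$ on a comeager subset of $Y_B$ for some finite $B$. For finite $B,B'$ the box $Y_{B\cup B'}$ is open and contains all vectors of signs. Hence
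\[\|a-a'\|\le\err_i^s(a)+\err_i^s(a').\]
Choose $a_i^s$ minimizing $\err_i^s$ up to $\eps$, and let $\psi^s_i$ be its linear part. These choices do not depend on $x$ and can be made in $\cM$.
\medskip

\noindent{\sc Step 3.} \emph{One candidate works.}

By changing $1_{\delta^+}$ at finitely many points of $[\gamma,\delta)\cup[\delta^+,\omega_2)$, choose functions $x_1,\dots,x_4$ as follows. On each of the four subsets of $[\gamma,\delta)$ where $(x,w)$ is constant, $(x_1,\dots,x_4)$ takes exactly those values in $\{-1,1\}^4$ that satisfy $x_1+x_2=x_3+x_4$. On $[\delta^+,\omega_2)$ it takes all values in $\{-1,0,1\}^4$.

Each $x_j$ is a $\delta^+$-full extension of $x_j|\delta$. Property (B) with $z=w$ and the linearity of $\vf$ give, for $y_j=^*e(x_j)$,
\[|F(y_1)+F(y_2)-F(y_3)-F(y_4)|\pr d(w)\pr g.\]
Put $A=N\cap\supp e(w)$. Apply Proposition \ref{m:4} to $(x,w,x_1,\dots,x_4)$ and use (G2). After finite changes, $(y_1,\dots,y_4)|N$ is generic over $\sL_1$ in the box of quadruples which have no zeros on $A$ and satisfy $y_1+y_2=y_3+y_4$ on $A$. We take $y_j=1$ on $e(\gamma)$.

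Since $g\in\sL_1$, (G1) gives $k$ and $s_1,\dots,s_4\in\{-1,0,1\}^k$ such that, for almost all $i$,
\[|F_i^{s_1}(y_1)+F_i^{s_2}(y_2)-F_i^{s_3}(y_3)-F_i^{s_4}(y_4)|\le C(g_i+\eps)\]
for comeager many such quadruples on $N\sm k$. Put $s=s_1$. For each of these $i$, Lemma \ref{ap:1} provides an affine $a$ and a rational $\rho\le C(g_i+\eps)$ such that $|F^s_i-a|\le\rho$ on a comeager subset of $Y_{A\sm k}$.

The set $A\sm k$ is a generic subset of $N_s$ over $\sL_0$. By (G1), the last statement remains true for comeager many sets $A'\sub N_s$ with $A'\cap n=B$, for some $n$ and $B=(A\sm k)\cap n$. The pairs $(A',y)$ with $A'\cap n=B$ and $y\in Y_{A'}$ form a box that projects onto $Y_B$. By (G2), $|F_i^s-a|\le\rho$ on a comeager subset of $Y_B$. Thus $\err_i^s(a)\le\rho$ and $\|a-a_i^s\|\le2\rho+\eps$. Consequently,
\begin{equation}\label{a:e5}
|F^s(y)-a^s(y)|\pr g
\end{equation}
for every $y\in Y_{A\sm k}$ that is generic in $\{-1,0,1\}^{N_s}$ over $\sL_0$.

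Let $f$ be simple, supported in $[\gamma,\delta)$, with values in $\{-1,0,1\}$, and let $y\in\Omega$, $y=^*e(f)$. Write $f=(f_1-f_2)/2$, where $f_1,f_2$ are nodes of height $\delta$ equal to $1$ where $f=0$. Extend them in the same way to $\delta^+$-full extensions $f_1',f_2'$. There are finite modifications $y_j\in Y_{A\sm k}$ of $e(f_j')|N_s$ with $(y_1-y_2)/2=y|N_s$, and both are generic over $\sL_0$. From (B) with $z=w$, \eqref{a:e5} and \eqref{a:e4} we get
\[|\psi^s(y)-\vf(f)|\pr d(w|\alpha).\]

There are only countably many $s$, so one of them serves cofinally many $\alpha<\delta$. By \eqref{a:e1}, every $z\subset w$ then has the following property: $|\psi^s(y)-\vf(f)|\pr d(z)$ for all $f$ and $y$ as above with $\supp f\sub\supp z\sm\gamma$. By Lemma \ref{a:2}(a), the same holds for all nodes $z$ extending some $z_0$ of height $\beta\ge\gamma$. By lengthening $z$ we can drop the requirement $\supp f\sub\supp z$. Now \eqref{a:e2} shows that the restrictions of $\psi_i^s$ to $\omega\sm e(\beta)$ witness (L) for $TQ_\beta$.
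\end{proof}

\begin{lemma}\label{a:6}
If $T$ has property {\rm(L)}, then some $TQ_\beta$ has property {\rm(L$_0$)}.
\end{lemma}

\begin{proof}
Put $h^k_i=\sum_{j<k}|\psi_i(j)|$. Property (L) for $f=0$ gives $h^k\pr d(z)$ for all $k$ and all nodes $z$. We need a bound of this kind that does not depend on $z$.

By (L), the sequences $m(x)=\psi(e(x))$ satisfy \eqref{a:e3} and $1-m(x)\pr d(x)$. Apply Lemma \ref{a:4} with $E=\omega_2$ to get $\delta$, $\cM$ and $F'$. By \ref{a:4}(i) and Lemma \ref{a:2}(b), there are $x_0\subset w$ and a function $\alpha\mapsto\alpha^+$ in $\cM$ such that
\begin{equation}\label{a:e6}
F'(y)\pr d(x)
\end{equation}
whenever $x\supseteq x_0$ is a node of height $\alpha$ and $y=^*e(x')$ for an $\alpha^+$-full extension $x'$ of $x$.

Let $r\in\cM$ code $\psi$ and $F'$. Take $\gamma<\delta$ above $\beta(r)$ and above the height of $x_0$, and put $N=\omega\sm e(\gamma)$ and $\sL_0=\sL(r,\gamma)$. For $s\in\{-1,0,1\}^k$, let $N_s=N\sm k$, let $\psi^s_i$ be the restriction of $\psi_i$ to $N_s$, and put
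\[\Omega_s=\{y\in\Omega:\ y|k=s,\ y=e(w|\gamma)\text{ on }e(\gamma)\sm k\}.\]

Choose $\alpha_0<\delta$ such that $w$ takes each value infinitely often on $[\gamma,\alpha_0)$. Take $x\subset w$ satisfying \ref{a:4}(ii), of height $\alpha$ so large that $w$ takes each value infinitely often on $[\alpha_0^+,\alpha)$. Put $v^*=e(x)$, $y^*=e(w)$ and $g=1-\psi(v^*)+F'(y^*)$. Then
\[h^k\pr d(w)\pr g\pr d(x)\quad\text{for all }k.\]

Let $\Lambda=\{(0,0),(0,1),(0,-1),(1,1),(-1,-1)\}$. This is the set of values of $(x,w)$ on $[\gamma,\omega_2)$. Let $Z$ be the box of pairs $(v,y)$ that agree with $(v^*,y^*)$ on $e(\gamma)\cup k_0$ and have values in $\Lambda$ elsewhere. By Proposition \ref{m:4} and (G1), if $k_0$ is large then comeager many $(v,y)\in Z$ satisfy
\begin{equation}\label{a:e7}
h^k\pr1-\psi(v)+F'(y)\quad\text{for all }k.
\end{equation}
We also take $k_0$ so large that $y^*=e(w|\gamma)$ on $e(\gamma)\sm k_0$.
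\medskip

\noindent{\sc Claim A.} There are an absolute constant $C_0$ and a sequence $s\supseteq y^*|k_0$, equal to $y^*$ at the points of $e(\gamma)$ in its domain, such that for almost all $i$
\[F_i'(y)\le C_0\big(g_i+\eps+1-\psi_i^s(y)\big)\quad\text{for comeager many }y\in\Omega_s.\]

Choose a node $\tilde x\supseteq w|\gamma$ of height $\alpha_0$ and an $\alpha_0^+$-full extension $\tilde x'$ of it with the following properties on $[\gamma,\omega_2)$. On each of the two sets where $(x,w)$ is constant and $x\ne0$, the pair $(\tilde x,\tilde x')$ takes all values in $\Lambda$. On each of the three sets where $(x,w)$ is constant and $x=0$, it takes exactly the values $(0,0)$ and $(0,\pm1)$. This is possible by the choice of $\alpha_0$ and $\alpha$.

Let $\tilde v=e(\tilde x)$, and let $\tilde y=^*e(\tilde x')$ agree with $y^*$ on $e(\gamma)\cup k_0$. By \eqref{a:e6} and (L),
\[F'(\tilde y)\pr d(\tilde x)\pr1-\psi(\tilde v)+d(w)\pr1-\psi(\tilde v)+g.\]
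By Proposition \ref{m:4} and (G2), apart from finitely many coordinates, $(\tilde v,\tilde y)|N$ is generic over $\sL_0[v^*,y^*]$ in the box of pairs $(v,y)$ with values in $\Lambda$ and $\supp v\sub\supp v^*$. So by (G1) there is $s=\tilde y|k$, with $k\ge k_0$, such that for almost all $i$
\[F_i'(y)\le C(1-\psi_i(v)+g_i+\eps)\]
for comeager many pairs $(v,y)$ which are of this form on $N_s$ and equal $(\tilde v,\tilde y)$ elsewhere.

Fix such an $i$. Pass to the open sub-box where $v=y$ on the finite set $N_s\cap\supp v^*\cap\supp\psi_i$. It still projects onto $\Omega_s$. The mass of $\psi_i$ outside $N_s$ is at most $1-\psi_i^s(y)$, and its mass outside $\supp v^*$ is at most $1-\psi_i(v^*)\le g_i$. Therefore, on this sub-box,
\[1-\psi_i(v)\le2(1-\psi_i^s(y))+g_i.\]
Claim A follows by (G2).
\medskip

For any $s$, let $\rho_i^s$ be the least $\rho\ge0$ such that
\begin{equation}\label{a:e8}
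F_i'(y)\le C_0\big(\rho+1-\psi_i^s(y)\big)
\end{equation}
for comeager many $y\in\Omega_s$. Put $\tau_i^s=\rho_i^s+1-\|\psi_i^s\|$. These sequences belong to $\cM$ and do not depend on $x$. For $s$ from Claim A we have $\rho^s\pr d(x)$.
\medskip

\noindent{\sc Claim B.} For $s$ from Claim A, $h^k\pr\tau^s$ for all $k$.
\medskip

Every infinite subset of $\omega$ contains an infinite $J$ along which $\psi_i$ converges coordinatewise to some $\lambda\in\ell_1$. So it suffices to show, for each such $J$, that $h^k_i\le C(\tau_i^s+\eps)$ for infinitely many $i\in J$.

Take $k_1\ge|s|$ with $\sum_{j\ge k_1}|\lambda(j)|<\eps$, and use the convention $\sgn0=1$. Let $Z'$ be the open sub-box of $Z$ on which $y\supseteq s$, $v=0$ on $N\cap[k_0,|s|)$, and $v=y=\sgn\lambda$ on $N_s\cap k_1$. It projects onto an open sub-box of $\Omega_s$.

Suppose that the coordinates of $(v,y)\in Z'$ below some $k_2\ge k_1$ are prescribed. For all large $i\in J$ we have $\sum_{j<k_2}|\psi_i(j)-\lambda(j)|<\eps/2$. Putting $v=y=\sgn\psi_i$ on $N_s\cap\supp\psi_i\sm k_2$ then ensures
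\[\psi_i^s(v),\ \psi_i^s(y)\ \ge\ \|\psi_i^s\|-4\eps.\]
Hence comeager many points of $Z'$ satisfy these inequalities for infinitely many $i\in J$. Choose one that also satisfies \eqref{a:e7}, and \eqref{a:e8} with $\rho=\rho^s_i$ for all $i$. For those $i\in J$,
\[1-\psi_i(v)\le2\tau_i^s+4\eps,\qquad F_i'(y)\le C_0(\tau_i^s+4\eps).\]
Now \eqref{a:e7} gives Claim B.
\medskip

One $s$ serves cofinally many $x\subset w$. Thus $\rho^s\pr d(z)$ for all $z\subset w$. By Lemma \ref{a:2}(a), this holds for all nodes $z$ extending some $z_0$ of height $\beta\ge\gamma$. The constant in Claim B is independent of $k$, so there are $k(i)\to\infty$ with $(h_i^{k(i)})_i\pr\tau^s$. Let $\psi_i'$ be the restriction of $\psi_i$ to $\omega\sm(e(\beta)\cup k(i))$. Then $\psi_i'\to0$ coordinatewise.

Let $z$ be a node of height greater than $\beta$. By \eqref{a:e2}, $\rho^s\pr d'(z)$. Apply (L) to the node $\widehat z$, the function $f=Q_\beta z$ and a sequence $y=^*e(f)$ supported in $N_s$. This gives $1-\|\psi^s\|\pr d'(z)$, and so $\tau^s\pr d'(z)$. Finally, for any $f$ and $y$ as in (L),
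\[|\psi'(y)-\vf'(f)|\le(h_i^{k(i)})_i+\big|\psi(y1_{\omega\sm e(\beta)})-\vf(Q_\beta f)\big|\pr d'(z).\qedhere\]
\end{proof}

\section{A compact space of weight $\con$}\label{large}

\begin{proof}[Proof of Theorem \ref{i:B}]
In $W$, let $K$ be the Stone space of the subalgebra of $P(\omega)$ generated by the finite sets and the sets $e(x)$, $x\in\cR$. It is a compactification of $\omega$. By (E), its weight is $|\cR|=\omega_2=\con$.

Let $Y$ be the closure in $\ell_\infty$ of $\{y:y=^*e(f)\text{ for some }f\in X_0\}$. Regarding $C(K)$ as a subspace of $\ell_\infty$, we have $C(K)=Y\oplus\er1$. By (E), there is a quotient map $\pi:Y\to X$ with kernel $c_0$ and $\pi e(f)=f$ for $f\in X_0$.
\medskip

\noindent{\sc Claim.} There is $\theta<1$ with the following property. Every $T:X\to\ell_\infty/c_0$ with $\|T\|\le1$ can be written as $T_0+T_1$, where $\|T_1\|\le\theta$ and $T_0\pi$ has a lifting of norm at most $4$.
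\medskip

By Lemmas \ref{a:3}, \ref{a:5} and \ref{a:6}, for any $\eps$ some $TQ_\beta$ has (L$_0$). Let $\vf$, $d$ and $\psi$ be associated with $TQ_\beta$. Taking $f=z$ in (L), we find an absolute integer $C\ge1$ such that
\[1-C(d(z)+\eps)\ls\psi(e(z))\quad\text{for all nodes }z.\]
We use this with $\eps=1/(2C)$, and put $\theta=1-1/(2C)$. Since $\psi_i\to0$ coordinatewise, the formula $R\pi y=[\psi(y)]$ defines an operator $R:X\to\ell_\infty/c_0$, and $\psi$ is a lifting of $R\pi$ of norm at most $1$. For every node $z$,
\[\vf(z)-\psi(e(z))/C\ls1-d(z)-1/C+d(z)+\eps=\theta.\]
The set of nodes is symmetric, and its convex hull contains the unit ball of $X_0$. Therefore $T_1=TQ_\beta-R/C$ has norm at most $\theta$.

It remains to treat $TP_\beta$. The space $Y_\beta=\pi^{-1}[P_\beta X]$ is a subspace of $\ell_\infty$ of density at most $\omega_1$. By Theorem \ref{s:1}, $T\pi|Y_\beta$ has a lifting of norm at most $3$. Composing it with multiplication by $1_{e(\beta)}$, which maps $Y$ into $Y_\beta$, gives a lifting of $TP_\beta\pi$. Hence $T_0=TP_\beta+R/C$ is as required.
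\medskip

Iterating the Claim and summing a geometric series, we see that $T\pi$ has a lifting for every operator $T:X\to\ell_\infty/c_0$.

Now let $U:C(K)\to\ell_\infty/c_0$ be any operator. By Sobczyk's theorem and Lemma \ref{p:lift}, $U|c_0$ has a lifting, which extends to $C(K)$ by the injectivity of $\ell_\infty$. After subtracting the corresponding operator, we may assume that $U$ vanishes on $c_0$. Then $U|Y=T\pi$ for some $T$, so $U|Y$ has a lifting. As $Y$ has codimension one, so does $U$. Lemma \ref{p:lift} gives $\Ext(C(K),c_0)=0$.
\end{proof}

\section{Remarks and open problems}\label{op}

The proofs of Theorem \ref{s:1} and Theorem \ref{i:A}(a) use Martin's axiom only for Knaster posets.

The separable space $2^\con$ satisfies $\Ext(C(2^\con),c_0)\ne0$ in ZFC \cite{CT16}. So in $W$ separability decides the triviality of twisted sums below the continuum, while both possibilities occur among separable compacta of weight $\con$. We do not know whether Theorem \ref{i:A} can account for all examples when $\CH$ fails.

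\begin{problem}
Is it consistent with $\MA+\neg\CH$ that $\Ext(C(K),c_0)\neq0$ for all compact $K$ of weight at least $\con$?
\end{problem}

Our example is separable, and the method does not reach beyond the continuum.

\begin{problem}
Is it consistent that $\Ext(C(K),c_0)=0$ for a compact space $K$ of weight greater than $\con$?
\end{problem}

\appendix
\section{Nearly affine Borel functions}

Kalton and Roberts \cite[Theorem 4.1]{KR} proved the following. Let $h$ be a real function on an algebra of sets, with $h(\emptyset)=0$ and
\[|h(D\cup D')-h(D)-h(D')|\le\eta\]
for all disjoint $D,D'$. Then $h$ is uniformly within $45\eta$ of an additive function. We need a version for Baire category.

\begin{lemma}\label{ap:1}
Let $A\sub N$ be countable sets, $\eta>0$, and
\[Y=\{-1,1\}^A\times\{-1,0,1\}^{N\sm A},\qquad Z=\{(y_j)\in Y^4:\ y_1+y_2=y_3+y_4\text{ on }A\}.\]
Suppose that Borel functions $f_1,\dots,f_4:Y\to[-1,1]$ satisfy
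\[|f_1(y_1)+f_2(y_2)-f_3(y_3)-f_4(y_4)|\le\eta\]
on a comeager subset of $Z$. Then there is an affine function $a$ of finitely many coordinates, with rational coefficients and $\|a\|\le1$, such that $|f_1-a|\le2000\eta$ on a comeager subset of $Y$.
\end{lemma}

\begin{proof}
Choose a nonempty basic open set $O\sub Y$ on a comeager subset of which $f_2$ and $f_4$ are within $\eta$ of constants $c_2$ and $c_4$. Let $B$ be the finite set of coordinates in $A$ that are fixed by $O$, and put $c=c_4-c_2$. The sub-box of $Z$ where $y_2,y_4\in O$ projects onto the box of all pairs $(y_1,y_3)$ that agree on $B$. By (G2), comeager many of these pairs satisfy
\[|f_1(y_1)-f_3(y_3)-c|\le3\eta.\]
For $\sigma\in\{-1,1\}^B$ let $[\sigma]=\{y\in Y:y|B=\sigma\}$. By the Kuratowski--Ulam theorem there is a number $h(\sigma)$ such that, on a comeager subset of $[\sigma]$,
\[|f_1-h(\sigma)|\le3\eta,\qquad|f_3+c-h(\sigma)|\le6\eta.\]

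Suppose that $\sigma_1+\sigma_2=\sigma_3+\sigma_4$. The sub-box of $Z$ where $y_j\in[\sigma_j]$ for all $j$ projects onto $[\sigma_2]\times[\sigma_4]$. So, for comeager many $(y_2,y_4)$ in this product,
\[|h(\sigma_1)-h(\sigma_3)+c+f_2(y_2)-f_4(y_4)|\le10\eta.\]
If $\sigma_1-\sigma_3=\sigma_1'-\sigma_3'$, we can use $\sigma_2=\sigma_3$ and $\sigma_4=\sigma_1$ for both pairs. This gives
\[|h(\sigma_1)-h(\sigma_3)-h(\sigma_1')+h(\sigma_3')|\le20\eta.\]
Identify $\sigma$ with the set $\sigma^{-1}(1)$. For disjoint $D,D'\sub B$, take $(\sigma_1,\sigma_3)=(D\cup D',D')$ and $(\sigma_1',\sigma_3')=(D,\emptyset)$. It follows that $h-h(\emptyset)$ is additive up to $20\eta$.

By the Kalton--Roberts theorem, $h$ is within $900\eta$ of an affine function $a_0$ of the coordinates in $B$. Hence $|f_1-a_0|\le903\eta$ on a comeager set, and in particular $\|a_0\|\le1+903\eta$. Any rational $a$ with $\|a\|\le1$ and $\|a-a_0\|\le904\eta$ is as required.
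\end{proof}

\end{document}
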